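# Kozen's Proof System Is Complete for the Alternating-Time μ-Calculus, but Not for the Probabilistic μ-Calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozen axiomatized the modal μ-calculus by adding one axiom and one induction rule to modal logic, and Walukiewicz proved this system complete. The same two principles make sense over every monotone coalgebraic modal logic. It has remained open whether they always turn a complete axiomatization of the modal part into a complete axiomatization of the μ-calculus.

We approach this problem through cyclic refutations with a layered loop structure, following Grabmayer's analysis of Milner's fixed-point rule. We show that such refutations can be transformed into derivations in Kozen's system. A finite stack of them refutes every unsatisfiable formula, provided that modal inferences can be split among groups of formulas. This gives complete axiomatizations of the full alternating-time μ-calculus, and of the full probabilistic μ-calculus with linear inequalities.

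The general question, however, has a negative answer. For the probabilistic μ-calculus with threshold modalities, Kozen's system is incomplete even if all modal validities are taken as axioms.

## 1. Introduction

Kozen [Koz83] obtained the modal μ-calculus by adding least fixed points $\mu X.\varphi$ to modal logic. For reasoning about them he proposed two principles:

- the *prefixed-point axiom* $\varphi(\mu X.\varphi)\to\mu X.\varphi$,
- *Park's rule*, which infers $\mu X.\varphi\to\psi$ from $\varphi(\psi)\to\psi$.

He proved completeness for 'aconjunctive' formulas, and Walukiewicz [Wal00] proved it for all formulas.

Neither principle depends on what the modalities mean. Both are sound in the coalgebraic μ-calculus [CKP11], whose instances include the alternating-time μ-calculus for multi-agent systems [AHK02] and μ-calculi for Markov chains. This raises the following question.

> **Transfer problem.** Does a complete axiomatization of a monotone coalgebraic modal logic always become complete for its μ-calculus when Kozen's two principles are added?

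Schröder and Venema [SV18] answered it positively for a class of flat fragments. For full μ-calculi the strongest result is due to Enqvist, Seifan, and Venema [ESV19]. They assume a normal form for modal formulas, called a 'disjunctive basis', and obtain completeness of the graded and the monotone μ-calculus.

For strategic and probabilistic modalities, the completeness results that we know of concern fragments:

- the logic ATL [GvD06];
- alternation-free probabilistic formulas with linear inequalities, using infinitary rules [LMX16];
- aconjunctive probabilistic formulas with thresholds [LXJ+22].

An example shows where the difficulty lies. Let $r,e$ be letters, put $e_0:=\neg e$ and $e_1:=e$, and consider the equations

$$X_i \;=\; \Pr(r)\ge\tfrac12\;\wedge\;\Pr\big(e_i\wedge(\neg r\vee X_0)\big)>\tfrac38\;\wedge\;\Pr\big(e_i\wedge(\neg r\vee X_1)\big)>\tfrac38\qquad(i=0,1),\tag{1}$$

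where $\Pr$ refers to the next state of a Markov chain. If $X_0$ and $X_1$ are disjoint, then so are the two right-hand sides. Hence the least solution consists of disjoint sets. But this argument is an induction over approximants of a *pair* of sets. Park's rule needs a single definable invariant, and there is no largest disjoint pair that could serve as one.

To find out what Park's rule can do, we take over an idea of Grabmayer [Gra23]. He characterized the fixed-point rule of Milner's system for regular expressions by cyclic proofs with two features: their local correctness is checked in the rest of the system, and their loops can be eliminated layer by layer. He proposed finite combinations of such proofs as a route to completeness. We introduce cyclic refutations of this kind for Park's rule, and obtain these results:

1. Kozen's system is complete for every coalgebraic μ-calculus whose modal inferences *split* (Theorem 6.5).
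2. In particular it is complete for the alternating-time μ-calculus, and for the probabilistic μ-calculus with linear inequalities (Corollaries 6.6 and 6.7).
3. With threshold modalities alone, it cannot prove that the least solution of (1) is disjoint (Theorem 7.5). So the transfer problem has a negative answer.

**Inspiration from related and previous work.** Layered loop elimination originates with Grabmayer and Fokkink [GF20]. Our elimination step uses Kozen's trick of recording a context in a fixed point, and our layered refutations are relatives of Walukiewicz's thin refutations. Our tableau game follows [NW96, CKP11, HS19]. Reading fixed-point formulas off a split cyclic proof is familiar from interpolation [ALM21]. The disjointness argument for (1) has the pattern of Kripke's proof that his minimal fixed point is consistent [Kri75].

**Relation with earlier completeness proofs.** From [Wal00] we take the plan of showing, one fixed point at a time, that a formula implies a better-behaved one, which then serves as the induction invariant. Giving precedence to older formulas when traces merge also occurs in [ESV18, Tam26]. Those proofs, and that of [ESV19], pass through a disjunctive normal form. We instead build the invariants relative to one given tableau. They therefore only have to respect the modal inferences of that tableau.

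**Overview.** Section 2 introduces the logics and the proof system, and Section 3 treats equation systems. In Section 4 we define layered cyclic refutations and transform them into derivations. Section 5 introduces splitting and tableaux. Section 6 proves completeness, and Section 7 proves incompleteness. Section 8 summarizes the results.

## 2. Coalgebraic semantics for fixed-point formulas, and Kozen's proof system

Here we fix the languages, their models, and one proof system for each language.

**Definition 2.1** (logics, formulas, models). A *logic* $\Lambda$ consists of a set functor $T$, with $TY\ne\emptyset$ for $Y\neq\emptyset$, and a set of modalities that is closed under Boolean duals. An $n$-ary modality $\heartsuit$ is interpreted by monotone maps $\heartsuit_Y:\mathcal P(Y)^n\to\mathcal P(TY)$. These are natural: for $f:Y\to Y'$,
$$t\in\heartsuit_Y(f^{-1}A_1,\dots,f^{-1}A_n)\iff Tf(t)\in\heartsuit_{Y'}(A_1,\dots,A_n).$$

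*Formulas* are built from letters by Boolean connectives, modalities, and $\mu X.\varphi$ for $\varphi$ positive in $X$. The operator $\nu$ is the dual of $\mu$.

A *model* is a map $\gamma:W\to TW$ together with a valuation of the letters. A state $w$ satisfies $\heartsuit(\varphi_1,\dots,\varphi_n)$ if $\gamma(w)\in\heartsuit_W([\![\varphi_1]\!],\dots,[\![\varphi_n]\!])$. The operator $\mu$ denotes least fixed points in $\mathcal P(W)$.

**Example 2.2.** We are concerned with three logics.

- *Coalitions*, $\Lambda_{\rm coal}$. Fix a finite nonempty set $Ag$ of agents. An element of $TY$ gives each agent a finite nonempty set of numbered actions, and maps action profiles to $Y$. For $G\subseteq Ag$, the formula $[G]\varphi$ says that some joint action of $G$ forces $\varphi$. Its dual is $\langle G\rangle\varphi$. This yields the alternating-time μ-calculus.
- *Linear inequalities*, $\Lambda_{\rm lin}$. Here $TY$ is the set of discrete probability distributions on $Y$. The modalities are $\sum_{i=1}^n\lambda_i\Pr(\varphi_i)\bowtie p$, for $n\ge0$, positive rationals $\lambda_i$, a rational $p$, and ${\bowtie}\in\{>,\ge\}$.
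- *Thresholds*, $\Lambda_{\rm thr}$. This is the restriction of $\Lambda_{\rm lin}$ to $\Pr(\varphi)\bowtie p$.

**Definition 2.3** (proof system $\mathsf{Koz}(\Lambda)$). The *axioms* are all substitution instances of valid fixed-point-free formulas, and the prefixed-point axiom. The *rules* are modus ponens, Park's rule, and monotonicity, which infers $\heartsuit(\vec\varphi)\to\heartsuit(\vec\psi)$ from the implications $\varphi_i\to\psi_i$.

We write $\varphi\le\psi$ if $\varphi\to\psi$ is derivable, and $\varphi\equiv\psi$ if $\varphi\le\psi\le\varphi$.

The system is sound. Any complete axiomatization of the modal part can replace the first group of axioms. So the transfer problem asks whether $\mathsf{Koz}(\Lambda)$ is always complete.

**Fact 2.4** ([Koz83, Wal00, ESV19]).

1. Positive contexts preserve $\le$.
2. $\eta X.\varphi\equiv\varphi(\eta X.\varphi)$ for $\eta\in\{\mu,\nu\}$.
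3. Every formula is provably equivalent to a *guarded* formula in negation normal form. Guarded means that every bound variable occurs only under a modality within the body of its binder.

These derivations need only propositional logic, duality of modalities, monotonicity, and the two fixed-point principles.

## 3. Provable solutions of equation systems

We will have to modify fixed points at one nesting level while leaving the outer levels untouched. Equation systems are convenient for this.

**Definition 3.1** (systems, solutions). A *system* is a list of equations $z_j=_{\eta_j}E_j$, for $j=1,\dots,m$. Here $\eta_j\in\{\mu,\nu\}$, and $E_j$ is positive in $z_1,\dots,z_m$. Variables with larger index are called *higher*. An infinite sequence of variables is *μ-dominated* if the highest variable that occurs infinitely often in it is a μ-variable.

An *assignment* $\sigma$ maps the $z_j$ to formulas that do not contain them. Assignments are compared pointwise. We define $\sigma^{(0)}:=\sigma$ and, with $Z$ fresh,
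$$B_k(\sigma):=\eta_kZ.\,E_k\big[(\sigma[z_k:=Z])^{(k-1)}\big],\qquad \sigma^{(k)}:=(\sigma[z_k:=B_k(\sigma)])^{(k-1)}.$$
We call $\sigma$ *$k$-solved* if $\sigma\equiv\sigma^{(k)}$. The *solution* of the system is $\sigma^*:=\sigma^{(m)}$.

By induction on $k$, the assignment $\sigma^{(k)}$ agrees with $\sigma$ above $z_k$, depends only on those values, and is monotone in them. In particular $\sigma^{(k)}$ is $k$-solved.

The *dual system* exchanges $\mu$ with $\nu$ and has right-hand sides $\neg E_j[\neg z_1,\dots,\neg z_m]$. By the same induction, its solution is equivalent to $\neg\sigma^*$.

**Lemma 3.2.**

1. If $\sigma$ is $k$-solved and $k\geq1$, then $\sigma$ is $(k-1)$-solved, and $\sigma(z_k)\equiv E_k[\sigma]$.
2. Let $\sigma$ be $k$-solved with $\eta_k=\mu$, and put $\sigma':=(\sigma[z_k:=\sigma(z_k)\wedge\psi])^{(k-1)}$. Then $\sigma'\le\sigma$. If moreover $E_k[\sigma']\le\psi$, then $\sigma'\equiv\sigma$.
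3. If all $\eta_j$ are $\nu$, and $\sigma(z_j)\le E_j[\sigma]$ for all $j$, then $\sigma\le\sigma^*$.

*Proof.* (1) From $\sigma(z_k)\equiv B_k(\sigma)$ we get $\sigma^{(k-1)}\equiv\sigma^{(k)}\equiv\sigma$. Unfolding gives $B_k(\sigma)\equiv E_k[\sigma^{(k)}]\equiv E_k[\sigma]$.

(2) We have $\sigma'\le\sigma^{(k-1)}\equiv\sigma$, and so $E_k[\sigma']\le\sigma(z_k)$. If also $E_k[\sigma']\le\psi$, then $\sigma(z_k)\wedge\psi$ is a prefixed point of the body of $B_k(\sigma)$. Park's rule yields $\sigma(z_k)\le\sigma(z_k)\wedge\psi$. Hence $\sigma'\equiv\sigma^{(k-1)}\equiv\sigma$.

(3) We show $\sigma\le\sigma^{(k)}$ by induction on $k$. From $\sigma(z_k)\le E_k[\sigma]\le E_k[\sigma^{(k-1)}]$ the dual of Park's rule gives $\sigma(z_k)\le B_k(\sigma)$. Hence $\sigma\le\sigma^{(k-1)}\le\sigma^{(k)}$. ∎

**Definition 3.3** (system of a formula). Let $\varphi$ be guarded and in negation normal form. Let its fixed-point subformulas be $\eta_jX_j.\varphi_j$, for $j=1,\dots,K$, with distinct variables, and numbered so that inner binders have smaller indices.

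Let $\psi^\circ$ result from $\psi$ by replacing each maximal fixed-point subformula by its variable. The *system of $\varphi$* has the equations $X_j=_{\eta_j}D_j$, where $D_j:=\varphi_j^\circ$. We write $\mathcal C$ for the set of subformulas of $\varphi^\circ,D_1,\dots,D_K$.

By induction on $j$, the formula $B_j(\sigma)$ is $\eta_jX_j.\varphi_j$ with $\sigma$ applied to the enclosing variables. So $\varphi^\circ[\sigma^*]$ is $\varphi$, up to renaming of bound variables.

## 4. From layered cyclic refutations to Kozen's system

In this section we introduce the cyclic derivations that Park's rule can eliminate. A vertex carries a conjunction whose conjuncts sit in separate registers. Each register must evolve according to its own system, independently of the others.

**Definition 4.1** (cyclic refutations). Consider finitely many *registers* $r$, each with a system and its solution $\sigma_r^*$, and a finite directed multigraph with the following data:

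- A vertex $v$ either leaves $r$ empty, or puts into it a variable $v(r)$ of its system. We write $E_{v(r)}$ for the right-hand side of that variable.
- An edge *keeps* some of the registers that are occupied at both of its ends. It *resets* all others.

For a family $\rho$ of assignments $\rho_r\le\sigma_r^*$, a vertex $v$, and an edge $e$ with target $w$, put
$$\rho(v):=\bigwedge_r\rho_r(v(r)),\qquad \rho^\partial(v):=\bigwedge_rE_{v(r)}[\rho_r],\qquad \rho(e):=\bigwedge_{r\text{ kept}}\rho_r(w(r))\wedge\bigwedge_{r\text{ reset}}\sigma_r^*(w(r)).$$
Empty registers contribute $\top$. The graph is a *cyclic refutation* if it satisfies:

**(C)** For all $v$ and all such $\rho$: if $\rho(e)\le\bot$ for every edge $e$ from $v$, then $\rho^\partial(v)\le\bot$.

It is *layered* if it also satisfies:

**(L)** Every strongly connected vertex set $U$ with an inner edge has a register $r$ with two properties: all inner edges of $U$ keep $r$, and the highest of the variables $v(r)$, $v\in U$, is a μ-variable.

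Condition (L) says that the loops can be removed in layers. We delete the vertices that carry this highest variable, and repeat on the strongly connected parts that remain.

To verify (L), it suffices that every infinite path has a register that is eventually always kept, and whose sequence of variables is μ-dominated. To see this, take a path that stays in $U$ and traverses each inner edge infinitely often.

**Example 4.2.** Take two registers, with the systems $X=_\mu[G]X$ and $Y=_\nu\langle G\rangle Y$. A single vertex carries $X$ and $Y$, and has a loop that keeps both. Condition (C) holds because $\alpha\wedge\beta\le\bot$ implies $[G]\alpha\wedge\langle G\rangle\beta\le\bot$. The first register witnesses (L).

**Non-Example 4.3.** The disjointness argument for (1) does not have this form. With $X_0$ in one register and $X_1$ in another, each register produces both variables in the next step. The argument needs a relation between two values of the same assignment, which the hypothesis of (C) does not supply.

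**Proposition 4.4** (loop elimination). In a layered cyclic refutation, $\sigma^*(v)\le\bot$ holds for every vertex $v$.

*Proof.* Call $\rho$ *adapted* to a vertex set $U$ if every register $r$ satisfies one of the following:

- $\rho_r=\sigma_r^*$;
- $\rho_r\le\sigma_r^*$, all inner edges of $U$ keep $r$, and $\rho_r$ is $k$-solved for some $k$ that bounds the indices of the $v(r)$, $v\in U$.

Then $\rho$ is adapted to all subsets of $U$. Moreover $\rho(e)=\rho(w)$ for inner edges $e$ with target $w$, and $\rho^\partial(v)\equiv\rho(v)$ for $v\in U$ by Lemma 3.2(1). We show by induction on $|U|$:

> If $\rho$ is adapted to $U$, and $\rho(e)\le\bot$ for all edges that leave $U$, then $\rho(v)\le\bot$ for all $v\in U$.

The proposition is the case in which $U$ contains all vertices and $\rho=\sigma^*$.

If $U$ has no inner edge, the statement follows from (C). If $U$ has an inner edge but is not strongly connected, divide it into nonempty parts $U_1,U_2$ with no edge from $U_1$ to $U_2$. Apply the induction hypothesis first to $U_1$, and then to $U_2$.

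Otherwise take $r$ from (L), with highest variable $z_k$. Then $\rho_r$ is $k$-solved. Put
$$V:=\{v\in U\mid v(r)=z_k\},\qquad\psi:=\bigwedge_{v\in V}\neg\bigwedge_{s\ne r}\rho_s(v(s)).$$
Obtain $\rho'\le\rho$ by strengthening $\rho_r$ with $\psi$ as in Lemma 3.2(2). Then $\rho'$ is adapted to $U\setminus V$, and $\rho'(e)=\rho'(w)$ for all inner edges of $U$.

Since $\rho'_r(z_k)\le\psi$, we have $\rho'(v)\le\bot$ for $v\in V$. An edge that leaves $U\setminus V$ either leaves $U$ or enters $V$. So the induction hypothesis applies to $U\setminus V$, and $\rho'(v)\le\bot$ holds throughout $U$.

Consequently $\rho'(e)\le\bot$ for every edge from a vertex of $U$. For each $v\in V$, condition (C) now gives
$$E_k[\rho'_r]\wedge\bigwedge_{s\ne r}\rho_s(v(s))\le\bot .$$
Thus $E_k[\rho'_r]\le\psi$. Lemma 3.2(2) yields $\rho'\equiv\rho$, which completes the induction step. ∎

## 5. Splitting of modal steps, and tableaux

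To distribute a modal inference over registers, we must be able to express what each group of formulas contributes to it. We formulate this requirement, verify it for two logics, and then recall how tableaux arise.

**Definition 5.1** (one-step refutation, splitting). Let $M$ be a finite set of *modal atoms*, that is, of formulas that start with a modality. A *slot* is an argument position of an atom in $M$. We regard the slots as distinct letters that stand in these positions.

A *one-step model* consists of a set $Y$, an element $t\in TY$, and a set $\mathrm{sl}(y)$ of slots for each $y\in Y$. It *satisfies* an atom with modality $\heartsuit$ if $t\in\heartsuit_Y(Y_1,\dots,Y_n)$, where $Y_i$ is the set of points that carry the atom's $i$-th slot.

A family $\mathcal U$ of sets of slots *refutes* $M$ if every one-step model that satisfies all of $M$ has a point $y$ with $u\subseteq\mathrm{sl}(y)$ for some $u\in\mathcal U$. For $P\subseteq M$ we write $u|P$ for the set of slots in $u$ that belong to atoms in $P$.

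The logic *splits* if, whenever $\mathcal U$ refutes $M$, there are formulas $\Phi_P(\vec z)$, for $P\subseteq M$, that make (S1)–(S3) valid. These formulas must be fixed-point-free and positive, in letters $\vec z=(z_u)_{u\in\mathcal U}$.

- **(S1)** $\bigwedge P\to\Phi_P\big((\bigwedge u|P)_{u\in\mathcal U}\big)$.
- **(S2)** $\Phi_P(\vec z)\wedge\Phi_Q(\vec z\,')\to\Phi_{P\cup Q}\big((z_u\wedge z'_u)_{u\in\mathcal U}\big)$, for disjoint $P$ and $Q$.
- **(S3)** $\neg\Phi_M(\bot,\dots,\bot)$.

**Lemma 5.2.** $\Lambda_{\rm coal}$ splits.

*Proof.* We treat $\langle Ag\rangle a$ as the equivalent $[\emptyset]a$, and identify each atom with its only slot. Call a set of atoms *compatible* if:

- its atoms of the form $[G]a$ have pairwise disjoint coalitions;
- it has at most one atom $\langle H\rangle b$, and in that case all those coalitions are contained in $H$.

Subsets of compatible sets are compatible.

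We first satisfy $M$ in a one-step model whose points are the compatible sets, with $\mathrm{sl}(y)=y$. This is the usual voting construction [Pau02, GvD06]. Let $\langle H_j\rangle b_j$, for $0\le j<h$, be the atoms of the second kind. An action consists of a residue modulo $h+1$, together with an abstention or a vote for one atom $[G]a$.

The outcome of a profile contains each $[G]a$ for which all members of $G$ vote. It also contains $\langle H_j\rangle b_j$ if the residues sum to $j$ and all agents outside $H_j$ abstain. Every outcome is compatible. Each $[G]a$ holds because $G$ can vote for it. Each $\langle H_j\rangle b_j$ holds because the nonempty set of other agents can abstain and adjust the sum.

Hence a family $\mathcal U$ that refutes $M$ has a compatible member $u$. Let $G_P$ be the union of the coalitions of the atoms $[G]a$ in $u\cap P$. Put
$$\Phi_P:=\begin{cases}\langle H\setminus G_P\rangle z_u&\text{if }u\cap P\text{ contains an atom }\langle H\rangle b,\\ [G_P]z_u&\text{otherwise.}\end{cases}$$
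Then (S2) follows from the two validities
$$[G]z\wedge[G']z'\to[G\cup G'](z\wedge z')\quad(G\cap G'=\emptyset),$$
$$\langle H\rangle z\wedge[G]z'\to\langle H\setminus G\rangle(z\wedge z')\quad(G\subseteq H).$$
Condition (S1) is immediate for $|P|\le1$, and follows for larger $P$ from (S2). Condition (S3) holds since $[G]\bot$ and $\langle H\rangle\bot$ are false. ∎

**Lemma 5.3.** $\Lambda_{\rm lin}$ splits.

*Proof.* Write the atom $m\in M$ as $\sum_i\lambda_{m,i}\Pr(a_{m,i})\bowtie_mp_m$, with slots $a_{m,i}$. Let $\mathcal V$ be the family of slot sets that include no member of $\mathcal U$. Since $\mathcal U$ refutes $M$, the following system in unknowns $x_v$, $v\in\mathcal V$, has no solution:
$$x_v\ge0,\qquad\sum_vx_v>0,\qquad\sum_vx_v\Big(\sum_{a_{m,i}\in v}\lambda_{m,i}-p_m\Big)\bowtie_m0\quad(m\in M).$$
By Motzkin's transposition theorem, some nonnegative rational combination of the left-hand sides vanishes identically and has a positive coefficient at a strict inequality. Let $c_m$ be the coefficient of $m$, and put
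$$\mathrm{wt}(v):=\sum_{a_{m,i}\in v}c_m\lambda_{m,i},\qquad\theta_P:=\sum_{m\in P}c_mp_m.$$
Let $\bowtie_P$ be $>$ if $P$ contains a strict atom with $c_m>0$, and $\ge$ otherwise. Then $\mathrm{wt}(v)\bowtie_M\theta_M$ fails for every $v\in\mathcal V$.

For a set $v$ of slots of $P$, put $\ell^P_v:=\bigwedge\{z_u\mid u\in\mathcal U,\ u|P\subseteq v\}$. At a point, let $g_P$ be the largest $\mathrm{wt}(v)$ such that $\ell^P_v$ holds there, or $0$ if there is no such $v$. If $0=t_0<t_1<\dots<t_h$ are the weights of the sets of slots of $P$, then the expectation of $g_P$ is
$$\mathbb E g_P=\sum_{j=1}^h(t_j-t_{j-1})\Pr\Big(\bigvee_{\mathrm{wt}(v)\ge t_j}\ell^P_v\Big).$$
So the following is a positive formula of $\Lambda_{\rm lin}$:
$$\Phi_P:=\ \Pr(\ell^P_\emptyset)\ge1\ \wedge\ \mathbb Eg_P\bowtie_P\theta_P .$$

For (S1), the substitution makes $\ell^P_\emptyset$ true, and it makes $\ell^P_{\mathrm{sl}(y)|P}$ true at each point $y$. So $\mathbb Eg_P\ge\sum_{m\in P}c_m\sum_i\lambda_{m,i}\Pr(a_{m,i})$.

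For (S2), note that $\ell^P_v(\vec z)\wedge\ell^Q_{v'}(\vec z\,')$ implies $\ell^{P\cup Q}_{v\cup v'}(\vec z\wedge\vec z\,')$. This gives the first conjunct of $\Phi_{P\cup Q}$. It also gives $g_{P\cup Q}\ge g_P+g_Q$ with probability one, and hence the second conjunct.

For (S3), set all $z_u$ to $\bot$. Then $\ell_v^M$ holds exactly for $v\in\mathcal V$. If $\emptyset\notin\mathcal V$, the first conjunct fails. Otherwise $g_M$ is constantly the weight of some member of $\mathcal V$, and the second conjunct fails. ∎

We turn to tableaux. Fix $\varphi$, its system, and $\mathcal C$ as in Definition 3.3.

A *trace* through a sequence $R_0R_1\dots$ of relations on $\mathcal C$ is a sequence $a_0a_1\dots$ with $(a_i,a_{i+1})\in R_i$ for all $i$. It is *bad* if it visits variables infinitely often, and these form a μ-dominated sequence.

The sequences that have a bad trace form an ω-regular language. By determinization [Pit07], a deterministic parity automaton recognizes it. We write $q_0$ for its initial state and $\delta$ for its transition function. It accepts if the highest recurring priority is odd.

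**Definition 5.4** (tableau game). Positions are pairs $(\Gamma,q)$ with $\Gamma\subseteq\mathcal C$. Play starts at $(\{\varphi^\circ\},q_0)$. A position has *premises* $e$, each with a relation $R_e$, as follows.

1. If $\Gamma$ contains $\bot$ or two complementary literals, there are no premises.
2. Otherwise, if $\Gamma$ contains a conjunction, disjunction, or variable, let $a$ be the first one in a fixed order. A conjunction has one premise, which relates $a$ to both conjuncts. A disjunction has two premises, each relating $a$ to one disjunct. A variable $X_j$ is *unfolded*: its one premise relates it to $D_j$. All other members of $\Gamma$ are related to themselves.
3. Otherwise the position is *modal*. Refuter chooses a family $\mathcal U$ that refutes the set $M$ of modal atoms in $\Gamma$, and loses if there is none. The premises are the $u\in\mathcal U$. The relation $R_u$ relates an atom to those of its arguments whose slots are in $u$.

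Builder chooses a premise $e$, and loses if there is none. Play continues at $(R_e[\Gamma],\delta(q,R_e))$. Refuter wins an infinite play if the automaton accepts.

By guardedness, steps of kind 2 cannot go on forever. So an infinite play has infinitely many modal steps. A trace along it therefore visits variables infinitely often, and every variable that it visits is subsequently unfolded.

**Lemma 5.5** (tableaux). If $\varphi$ is unsatisfiable, then Refuter has a positional winning strategy.

*Proof.* Finite parity games are positionally determined [EJ91]. So it suffices to build a model of $\varphi$ from a positional winning strategy of Builder.

Let $W$ be the set of modal positions that are reachable under this strategy. From every reachable position $p$, the strategy leads by steps of kind 2 to a unique $\hat p\in W$. Make a letter true at $(\Gamma,q)\in W$ if it belongs to $\Gamma$.

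For $w\in W$, let $\mathcal G$ be the set of premises with which Builder answers some move of Refuter at $w$. The family of all other slot sets does not refute $M$, because Builder would have to answer it with a member of $\mathcal G$. So some one-step model $(Y,t,\mathrm{sl})$ satisfies $M$ and has $\mathrm{sl}(y)\in\mathcal G$ for all $y$.

Let $f(y):=\hat p$, where $p$ is the position reached from $w$ by the premise $\mathrm{sl}(y)$. Put $\gamma(w):=Tf(t)$. For every atom in $M$, monotonicity and naturality give $\gamma(w)\in\heartsuit_W(f[Y_1],\dots,f[Y_n])$.

We now use the evaluation game, in which Verifier wins from $(w,\varphi^\circ)$ if and only if $w$ satisfies $\varphi$ [EJ91, CKP11]. Its rules are:

- Verifier chooses disjuncts, her opponent chooses conjuncts, and variables are unfolded.
- Literals and constants are decided by their truth value.
- At $(w,\heartsuit(\vec a))$, Verifier offers sets with $\gamma(w)\in\heartsuit_W(\vec A)$. Her opponent moves to some $(w',a_i)$ with $w'\in A_i$.
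- A player who cannot move loses. Verifier loses an infinite play exactly if its sequence of formulas is bad.

Start at the modal position that Builder reaches first. Verifier maintains a tableau play that follows Builder's strategy, such that its current position $p$ contains the current formula and $\hat p$ is the current state. She copies Builder's choices at disjunctions. At modal atoms she offers the sets $f[Y_i]$. If her opponent picks $f(y)$ with $y\in Y_i$, she extends the tableau play by the premise $\mathrm{sl}(y)$.

Every literal or constant that she reaches is true. Up to repetitions, an infinite evaluation play is a trace of a play won by Builder, so it is not bad. Hence $\varphi$ is satisfied. ∎

The positions that are reachable under Refuter's strategy, with the premises as edges, form a finite graph. We call it the *tableau*, and write $\Gamma_n$ for the formula set at its node $n$.

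Every infinite path from the root has a bad trace. No $\Gamma_n$ is empty: from an empty set there are no traces, and Refuter cannot leave Builder without a premise.

## 6. From tableaux to layered cyclic refutations

A tableau is usually not a layered cyclic refutation, because its traces branch. In this section we group traces into blocks, and describe each block by a single variable. We then show that the formulas of a block imply this description, using one layered cyclic refutation for each fixed-point variable.

Assume that $\Lambda$ splits, and fix a tableau for an unsatisfiable $\varphi$. For a node $n$ and a *block* $P\subseteq\Gamma_n$, we define $\Phi_{n,P}$, with one letter $z_e$ for each edge $e$ from $n$:

- at a node of kind 1, it is the conjunction of the literals and constants in $P$;
- at a conjunction or an unfolding, it is $z_e$;
- at a disjunction $a$, it is $z_{e_1}\vee z_{e_2}$ if $a\in P$, and $z_{e_1}\wedge z_{e_2}$ otherwise;
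- at a modal node, it is $\Phi_{P\cap M}$.

Then (S2) holds at all nodes, and so does (S3) in the form $\neg\Phi_{n,\Gamma_n}(\vec\bot)$. Except at unfoldings, (S1) holds in the form $\bigwedge P\to\Phi_{n,P}((\bigwedge R_e[P])_e)$.

**Definition 6.1** (block systems). Let $0\le k\le K$. Let $R^k_e$ be $R_e$, except that the pair $(X_j,D_j)$ is removed if $e$ unfolds $X_j$ with $j>k$.

The *system $\mathcal J^k$ of level $k$* has a variable $x=\langle n,P,q\rangle$ for every node $n$, nonempty block $P\subseteq\Gamma_n$, and automaton state $q$. For an edge $e$ from $n$ to $n'$, and $P'\subseteq R_e^k[P]$, put
$$x\cdot(e,P'):=\big\langle n',\,P',\,\delta\big(q,\,R^k_e\cap(P\times P')\big)\big\rangle .$$
This expression means $\top$ if $P'$ is empty. The right-hand side for $x$ is
$$X_j\ \wedge\ \Phi_{n,P}\Big(\Big(\bigwedge_{P'\subseteq R^k_e[P]}x\cdot(e,P')\Big)_e\Big).$$
The conjunct $X_j$ is present only if $n$ unfolds $X_j$, with $X_j\in P$ and $j>k$. We then say that the block *releases* $X_j$.

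Variables are ordered by the priority of $q$, with ties broken arbitrarily. For $k\ge1$ they are μ-variables exactly if this priority is odd. For $k=0$ all are ν-variables.

For an assignment $\sigma$ to $X_1,\dots,X_K$, the system $\mathcal J^k_\sigma$ results from replacing each released $X_j$ by $\sigma(X_j)$. We write $J^k_\sigma(n,P)$ for the value of $\langle n,P,q_0\rangle$ in its solution.

A *run* of $\mathcal J^k$ is an infinite sequence of variables $x_0=\langle n,P_0,q_0\rangle$, $x_{i+1}=x_i\cdot(e_i,P_{i+1})$.

**Lemma 6.2.** A run is μ-dominated if and only if there is a bad trace with $a_i\in P_i$ and $(a_i,a_{i+1})\in R^k_{e_i}$ for all $i$ from some point on.

*Proof.* Each member of $P_{i+1}$ has an $R^k_{e_i}$-predecessor in $P_i$. So such a trace extends backwards to $P_0$. For $k\geq1$ the statement is then the defining property of the automaton. For $k=0$ both sides are false, since an infinite trace must pass through unfoldings. ∎

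The next lemma compares two consecutive levels. It is the central use of loop elimination.

**Lemma 6.3** (comparison of levels). Let $k\ge1$, and let $\sigma,\sigma'$ agree above $X_k$. If $\eta_k=\mu$, put $\ell:=k$. If $\eta_k=\nu$, put $\ell:=k-1$ and assume $\sigma'=\sigma$. Suppose that
$$\sigma'(X_k)\le J^\ell_\sigma(n,\{D_k\})\quad\text{whenever }D_k\in\Gamma_n.\tag{2}$$
Then $J^{k-1}_{\sigma'}(n,P)\le J^k_\sigma(n,P)$ for all nodes $n$ and nonempty blocks $P$.

*Proof.* We construct a layered cyclic refutation.

*Registers.* The *head* register has the dual of $\mathcal J^k_\sigma$ as its system. Register $0$ has $\mathcal J^{k-1}_{\sigma'}$. Registers $1,\dots,|\mathcal C|$ have $\mathcal J^\ell_\sigma$. We call the contents of the numbered registers *lines*.

*Vertices.* A vertex has a head variable $x=\langle n,P,q\rangle$, and lines $x_r=\langle n,P_r,q_r\rangle$ whose blocks partition $P$. The occupied positive registers form an initial segment.

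*Edges.* There is one edge for each tableau edge $e:n\to n'$ and each nonempty $P'\subseteq R^k_e[P]$. Its target is determined as follows.

1. The head moves to $x\cdot(e,P')$, and its register is kept.
2. Each line of level $h$ *offers* the set $R^h_e[P_r]$. If a line releases $X_k$, then a *new* line offers $\{D_k\}$. Together these offers cover $R^k_e[P]$.
3. Each member of $P'$ goes to the first line that offers it, in the order $1,2,\dots,\text{new},0$.
4. An old line that receives $P'_r$ moves to $x_r\cdot(e,P_r')$. If the new line receives $D_k$, it becomes $\langle n',\{D_k\},q_0\rangle$. Lines that receive nothing are deleted.
5. The remaining positive lines, followed by the new line, are placed in order into an initial segment of the positive registers. A numbered register is kept if its line stays in it.

An *initial* vertex has $\langle n,P,q_0\rangle$ in the head and in register $0$, and no other line. We retain only the vertices that are reachable from initial ones.

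*Condition (C).* Fix a vertex, and a family $\rho$ that satisfies the hypothesis of (C) there. For each tableau edge $e$ from $n$, put
$$V_r^e:=\bigwedge_{O\subseteq\text{offer of }r}\rho_r\big(x_r\cdot(e,O)\big),\qquad W^e:=\bigwedge_{\emptyset\ne P'\subseteq R^k_e[P]}\neg\rho_{\rm head}\big(x\cdot(e,P')\big).$$
Let $N$ be $\sigma'(X_k)$ if a line releases $X_k$, and $\top$ otherwise.

The formula $N\wedge\bigwedge_rV^e_r$ implies every conjunct that a line contributes to the formula of an edge $(e,P')$:

- For a line that stays in its register, this is immediate.
- For a line that changes its register, it follows from $\rho_r\le\sigma_r^*$, since all positive registers have the same system.
- For the new line it follows from (2).

So the hypothesis of (C) gives
$$N\wedge\bigwedge_rV_r^e\ \le\ W^e\qquad\text{for every }e.\tag{3}$$
We must show that the right-hand sides of the lines together imply $\Phi_{n,P}((W^e)_e)$, and also $\sigma(X_j)$ if the head releases $X_j$.

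If $n$ is not an unfolding, nothing is released. Then (S2) and (3) give
$$\bigwedge_r\Phi_{n,P_r}\big((V_r^e)_e\big)\le\Phi_{n,P}\Big(\Big(\bigwedge_rV_r^e\Big)_e\Big)\le\Phi_{n,P}\big((W^e)_e\big).$$

If $n$ is an unfolding, each $\Phi_{n,\cdot}$ is the identity. A line that releases $X_k$ has the conjunct $\sigma'(X_k)=N$, so (3) applies. If the head releases $X_j$, then $j>k$. In that case the line whose block contains $X_j$ releases it too, and supplies $\sigma'(X_j)=\sigma(X_j)$.

*Condition (L).* We use the path criterion from Section 4. It suffices to consider infinite paths from initial vertices. If the head's run in $\mathcal J^k$ is not μ-dominated, then it is μ-dominated in the dual system, and we are done.

Otherwise Lemma 6.2 gives a bad trace through the head's blocks. This trace contains no variable above $X_k$. At each moment its formula belongs to exactly one line, its *owner*. The owner offers the next formula of the trace, unless the current formula is $X_k$ and the owner releases it.

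Such releases happen only finitely often:

- If $\eta_k=\nu$, a bad trace without higher variables contains $X_k$ only finitely often.
- If $\eta_k=\mu$, only line $0$ can release $X_k$. After a release the trace is owned by a positive line, and it never returns to line $0$.

Count register $0$ as the largest. After the last release, the owner's register never increases. It decreases whenever the owner changes or is moved. So eventually one line owns the trace forever, and its register is always kept. By Lemma 6.2, the run of this line since its creation is μ-dominated.

Proposition 4.4, applied at an initial vertex, now gives $\neg J^k_\sigma(n,P)\wedge J^{k-1}_{\sigma'}(n,P)\le\bot$. ∎

**Proposition 6.4.** If $\sigma$ is $k$-solved for the system of $\varphi$, then $\bigwedge P[\sigma]\le J^k_\sigma(n,P)$ for all nodes $n$ and nonempty blocks $P$.

*Proof.* We use induction on $k$.

For $k=0$, assign $\bigwedge P[\sigma]$ to each variable $\langle n,P,q\rangle$. This is a postfixed point of $\mathcal J^0_\sigma$. At an unfolding this holds because the unfolded variable is released if it lies in $P$. At all other nodes it holds by (S1). Now Lemma 3.2(3) applies.

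Let $k\ge1$ and $\eta_k=\nu$. By Lemma 3.2(1) and the induction hypothesis,
$$\sigma(X_k)\equiv D_k[\sigma]\le J^{k-1}_\sigma(n,\{D_k\})\quad\text{whenever }D_k\in\Gamma_n.$$
This is (2) for $\sigma'=\sigma$. The induction hypothesis and Lemma 6.3 give $\bigwedge P[\sigma]\le J^{k-1}_\sigma(n,P)\le J^k_\sigma(n,P)$.

Let $k\ge1$ and $\eta_k=\mu$. Put
$$\psi:=\bigwedge_{n\,:\,D_k\in\Gamma_n}J^k_\sigma(n,\{D_k\}),\qquad\sigma':=(\sigma[X_k:=\sigma(X_k)\wedge\psi])^{(k-1)}.$$
Then $\sigma'$ is $(k-1)$-solved, agrees with $\sigma$ above $X_k$, and satisfies (2). The induction hypothesis and Lemma 6.3 give
$$\bigwedge P[\sigma']\le J^{k-1}_{\sigma'}(n,P)\le J^k_\sigma(n,P).$$
For $P=\{D_k\}$ this shows $D_k[\sigma']\le\psi$. So $\sigma'\equiv\sigma$ by Lemma 3.2(2), and the statement follows. ∎

**Theorem 6.5.** If $\Lambda$ splits, then $\mathsf{Koz}(\Lambda)$ is complete.

*Proof.* By Fact 2.4 it suffices to show $\varphi\le\bot$ for every unsatisfiable guarded $\varphi$ in negation normal form. Take a tableau with root $n_0$, by Lemma 5.5. Proposition 6.4 gives
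$$\varphi=\varphi^\circ[\sigma^*]\le J^K_{\sigma^*}(n_0,\{\varphi^\circ\}).$$

Now form a graph with one register, whose system is $\mathcal J^K$. At this level nothing is released. The vertices are the variables $\langle n,\Gamma_n,q\rangle$ that are reachable from $\langle n_0,\{\varphi^\circ\},q_0\rangle$ by steps $(e,R_e[\Gamma_n])$. These steps are the edges, and they keep the register.

Condition (C) follows from (S3). Condition (L) follows from Lemma 6.2, because every infinite path from the root of the tableau has a bad trace. Proposition 4.4 yields $J^K_{\sigma^*}(n_0,\{\varphi^\circ\})\le\bot$. ∎

Apart from tautologies and duality, the only modal validities that this proof uses are instances of (S1)–(S3). So we can name the axioms in the two applications.

**Corollary 6.6.** The alternating-time μ-calculus is completely axiomatized by propositional logic, monotonicity, Kozen's two principles, and Pauly's axioms [Pau02]:
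$$[G]\top,\qquad\neg[G]\bot,\qquad\neg[\emptyset]\neg\varphi\to[Ag]\varphi,$$
$$[G]\varphi\wedge[G']\psi\to[G\cup G'](\varphi\wedge\psi)\quad(G\cap G'=\emptyset).$$

*Proof.* Apply Lemma 5.2 and Theorem 6.5, reading $\langle H\rangle$ as $\neg[H]\neg$. The first validity displayed in the proof of Lemma 5.2 is the last axiom. The second is its contrapositive for $G$ and $H\setminus G$, up to monotonicity. The third axiom gives $\langle Ag\rangle a\to[\emptyset]a$. The first two axioms give (S3) and the remaining base cases of (S1). ∎

**Corollary 6.7.** The probabilistic μ-calculus with linear inequalities is completely axiomatized by propositional logic, monotonicity, Kozen's two principles, and the substitution instances of the valid Boolean combinations of linear inequalities between probabilities of propositional formulas.

*Proof.* The validities used in Lemma 5.3 are of this form. Apply Theorem 6.5. ∎

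Fagin, Halpern, and Megiddo [FHM90] axiomatized these base validities by finitely many schemes. So no infinitary rule is needed.

## 7. Incompleteness for probability thresholds

The formulas $\Phi_P$ in Lemma 5.3 add up several probabilities, even if all atoms are thresholds. In this section we show that such sums cannot be avoided.

We construct a Markov chain with a field of 'admissible' sets, in which all formulas can be interpreted so that $\mathsf{Koz}(\Lambda_{\rm thr})$ is sound. The two components of the least solution of (1) will not be separable by an admissible set.

Write $F_i(X_0,X_1)$ for the right-hand sides of (1). Their least simultaneous solution is defined by
$$\xi_0:=\mu X_0.F_0\big(X_0,\mu X_1.F_1(X_0,X_1)\big),\qquad\xi_1:=\mu X_1.F_1(\xi_0,X_1).$$

**Lemma 7.1.** The formula $\neg(\xi_0\wedge\xi_1)$ is valid.

*Proof.* Suppose that $X_0$ and $X_1$ are disjoint. Consider the four events $e_i\wedge(\neg r\vee X_j)$. A state that satisfies $r$ lies in at most one of them, and any other state lies in two. So their probabilities sum to at most $2-\Pr(r)$. If $\Pr(r)\ge\frac12$, they cannot all exceed $\frac38$. Hence $F_0(X_0,X_1)$ and $F_1(X_0,X_1)$ are disjoint.

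Disjointness also passes to unions of increasing chains of pairs. So it holds at every stage of the transfinite iteration. ∎

**Definition 7.2** (the chain). For $s\in\{0,1\}$ let
$$S_s:=\{(s,k,i)\mid k\in\mathbb N,\ i\in\{0,1\}\}\cup\{\infty_s\},\qquad W:=S_0\cup S_1\cup\{d_0,d_1\}.$$
We call $k$ the *level* and $i$ the *type* of $(s,k,i)$. The letter $r$ holds on $S_0\cup S_1$, and the letter $e$ holds on $S_1\cup\{d_1\}$.

A set is *admissible* if its intersection with each $S_s$ is either finite and without $\infty_s$, or cofinite in $S_s$ and with $\infty_s$. The admissible sets form a Boolean algebra $\mathbb A$, which contains the values of $r$ and $e$.

Let $t_0:=\sqrt2/10$ and $t_1:=\frac14-t_0$. For a number $x\in(0,1)$, to be chosen below, put
$$\alpha_{s,k}:=x\cdot10^{-(2k+s)}\ \ (k\ge1),\qquad\alpha_{s,0}:=t_s-\sum_{k\ge1}\alpha_{s,k}>0,\qquad\tau_{s,k}:=\sum_{j\ge k}\alpha_{s,j}.$$
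The *limit distribution* $m$ is given by
$$m(s,k,i):=\alpha_{s,k},\qquad m(\infty_s):=0,\qquad m(d_s):=\tfrac38-t_s .$$
The distribution $m_{k,i}$ results from $m$ by two changes:

- all mass on the states of $S_i$ of level at least $k$, which amounts to $2\tau_{i,k}$, moves to $\infty_{1-i}$;
- mass $\frac32\tau_{i,k}$ moves from $d_{1-i}$ to $d_i$.

The second change is possible because $m(d_{1-i})=\frac18+t_i\ge\frac32t_i$.

A state $w$ of level $k$ and type $i$ has the successor distribution $m_w:=m_{k,i}$. The other four states have $m_w:=m$. Note that $m_w(S_0\cup S_1)=\frac12$ for all $w$, and that $m_{k,i}$ converges to $m$ in total variation as $k\to\infty$.

We choose $x$ so that very few sets have a rational limit measure. Below, $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise.

**Lemma 7.3.** The number $x$ can be chosen so that the following holds for all $Z\subseteq W$ with $m(Z)\in\mathbb Q$. The set $Z$ contains the same number $c_s\in\{0,1,2\}$ of states from every level of $S_s$, and
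$$c_0-c_1=[d_0\in Z]-[d_1\in Z].$$

*Proof.* Let $c_{s,k}$ be the number of states of level $k$ in $Z\cap S_s$. Then $m(Z)=q+b\,t_0+xy$, where $q$ is rational and
$$b=c_{0,0}-c_{1,0}-[d_0\in Z]+[d_1\in Z],\qquad y=\sum_s\sum_{k\ge1}(c_{s,k}-c_{s,0})\,10^{-(2k+s)}.$$
So $y$ lies in the set $D$ of decimal fractions with digits in $\{-2,\dots,2\}$. The set $D$ is Lebesgue null, because for each $l$ it is covered by $5^l$ intervals of length $10^{-l}$. Moreover, such a fraction is zero only if all its digits are zero.

The numbers $(q'-b't_0)/y'$, for $q'\in\mathbb Q$, $b'\in\mathbb Z$, and $y'\in D\setminus\{0\}$, form a countable union of null sets. Choose $x$ outside this union. Then $m(Z)\in\mathbb Q$ forces $y=0$. Since $t_0$ is irrational, it also forces $b=0$. ∎

Put $L_pZ:=\{w\mid m_w(Z)>p\}$. This is the standard meaning of $\Pr(\cdot)>p$.

**Lemma 7.4** (extension). For every rational $p$ there is a monotone map $\tilde L_p:\mathcal P(W)\to\mathbb A$ that agrees with $L_p$ on $\mathbb A$.

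*Proof.* For $Z\subseteq W$, define sets $Z^-\subseteq Z^+$ that agree with $Z$ outside $\{\infty_0,\infty_1\}$, as follows:

- $\infty_s\in Z^+$ if and only if $Z\cap S_s$ is infinite;
- $\infty_s\in Z^-$ if and only if $Z\cap S_s$ is cofinite in $S_s$.

Both operations are monotone, and they fix admissible sets. We claim:
$$L_pZ^+\text{ is cofinite, or }L_pZ^-\text{ is finite.}\tag{4}$$

If $m(Z)\ne p$, this follows from convergence, since $m(Z^\pm)=m(Z)$. If $m(Z)=p$, Lemma 7.3 gives $|c_0-c_1|\le1$ and
$$\frac{m_{k,i}(Z^\pm)-p}{\tau_{i,k}}=-c_i+2\,[\infty_{1-i}\in Z^\pm]+\tfrac32(c_i-c_{1-i}).$$
Here $\infty_s\in Z^+$ if and only if $c_s\ge1$, and $\infty_s\in Z^-$ if and only if $c_s=2$. The right-hand side has the following values, for both types $i$:

| $c_0,c_1$, in either order | set | value |
|---|---|---|
| $0,0$ | $Z^-$ | $0$ |
| $0,1$ | $Z^+$ | $1/2$ |
| $1,1$ | $Z^+$ | $1$ |
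| $1,2$ | $Z^-$ | $-1/2$ |
| $2,2$ | $Z^-$ | $0$ |

This proves (4). Now define
$$\tilde L_pZ:=\begin{cases}L_pZ^+\cup\{\infty_0,\infty_1\}&\text{if }L_pZ^+\text{ is cofinite},\\ L_pZ^-\setminus\{\infty_0,\infty_1\}&\text{otherwise.}\end{cases}$$
By (4) all values are admissible. The map is monotone, because the first case is upward closed in $Z$, and the second value is always contained in the first.

Let $Z$ be admissible. To obtain $\tilde L_pZ=L_pZ$, we must check that $L_pZ$ is cofinite exactly if it contains the states $\infty_s$, that is, exactly if $m(Z)>p$. For $m(Z)\neq p$ this follows from convergence. For $m(Z)=p$, admissibility leaves only the first and last rows of the table, and then $L_pZ$ is empty. ∎

**Theorem 7.5.** The valid formula $\neg(\xi_0\wedge\xi_1)$ is not derivable in $\mathsf{Koz}(\Lambda_{\rm thr})$. Hence the transfer problem has a negative answer.

*Proof.* Interpret formulas over $\mathcal P(W)$ as usual, with true least fixed points, but with one change. Interpret $\Pr(\cdot)>p$ by $\tilde L_p$, and $\Pr(\cdot)\ge p$ by the dual of $\tilde L_{1-p}$. Give all letters admissible values.

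Propositional logic, duality, monotonicity, and the two fixed-point principles are sound for this interpretation. So by Fact 2.4 every formula has the same value as a guarded one. After finitely many unfoldings, a guarded formula is a Boolean combination of letters and modal atoms. Therefore *every formula has an admissible value*.

On admissible sets the modified modalities agree with the standard ones. So a substitution instance of a valid fixed-point-free formula is evaluated exactly as that formula is in the Markov chain of Definition 7.2, under a suitable valuation. It is therefore true everywhere. It follows that every theorem of $\mathsf{Koz}(\Lambda_{\rm thr})$ has the value $W$.

Let $A_0,A_1$ be the values of $\xi_0,\xi_1$. They are admissible, and so they satisfy $A_i=F_i(A_0,A_1)$ with the standard modalities.

We show by induction on $k$ that all states of level $k$ and type $i$ belong to $A_i$. By the induction hypothesis, each of $A_0,A_1$ contains at least one state from every level of $S_i$ below $k$. Hence, for $j=0,1$,
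$$m_{k,i}\big(\{d_i\}\cup(S_i\cap A_j)\big)\ \ge\ \big(\tfrac38-t_i+\tfrac32\tau_{i,k}\big)+(t_i-\tau_{i,k})\ >\ \tfrac38 .$$
Also $m_{k,i}(S_0\cup S_1)=\frac12$. So $F_i(A_0,A_1)$ holds at these states.

Both $A_0$ and $A_1$ thus meet $S_0$ in an infinite set. Being admissible, both contain $\infty_0$. So $\neg(\xi_0\wedge\xi_1)$ does not have the value $W$. ∎

**Remark 7.6.** The structure in this proof is a genuine Markov chain. So the theorem persists if we add the substitution instances of any fixed-point-free rule, even an infinitary one, that preserves truth at all states of a Markov chain under a valuation. An example is the Archimedean rule, which infers $\psi\to\Pr(\varphi)\ge p$ from all $\psi\to\Pr(\varphi)\ge p'$ with $p'<p$.

## 8. Summary and Conclusion

We asked whether Kozen's two principles always lift completeness from a monotone coalgebraic modal logic to its μ-calculus. Starting from the idea of analysing a fixed-point rule by layered cyclic proofs, we obtained the following:

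1. *Loop elimination.* Every layered cyclic refutation yields a derivation in Kozen's system (Proposition 4.4).
2. *Completeness.* If modal inferences split, then layered cyclic refutations, stacked along the fixed-point variables, refute every unsatisfiable formula (Theorem 6.5). This covers the full alternating-time μ-calculus and the full probabilistic μ-calculus with linear inequalities.
3. *Incompleteness.* For probability thresholds the transfer fails, already for a formula without fixed-point alternation (Theorem 7.5).

Taken together, the two probabilistic results show that $\mathsf{Koz}(\Lambda_{\rm lin})$ is not conservative over $\mathsf{Koz}(\Lambda_{\rm thr})$. Every valid threshold formula has a finite derivation. For some of them, however, every derivation must pass through formulas with modalities beyond thresholds.

Two questions remain. We have shown splitting to be sufficient for completeness, and do not claim that it is necessary. Is there an exact one-step criterion? And is there a natural additional induction rule that makes the threshold calculus complete within its own language?
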